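\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmstar}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\GSet}{\mathbf{GSet}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Weak $\omega$-categories from inhabited types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
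We give a short proof of Lumsdaine's theorem that the globular operad of
composition laws definable from the identity rules is contractible, and acts on
the tower of identity types of any type, making it a weak $\omega$-category. The
proof rests on one fact: in the theory of a generic type, every type in the
context of a pasting diagram has a term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

In intensional type theory, two terms of a type have a type of identifications,
two identifications have a type of identifications in turn, and so on. Hofmann
and Streicher \cite{HS98} saw that the first level of this tower behaves like a
groupoid. Lumsdaine \cite{Lum10a} and, independently, van den Berg and Garner
\cite{BG11} proved that the whole tower is a weak $\omega$-category in the sense
of Batanin \cite{Bat98} and Leinster \cite{Lei04}. Lumsdaine's theorem also
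identifies an operad that does the job for every type: the operad $P$ of
\emph{all} composition laws definable from the identity rules is contractible.

The shortest account we know of the higher structure on a type is Bourke's
reworking \cite{Bou16} of \cite{BG11}. It starts from the weak factorisation
system of Gambino and Garner \cite{GG08}, and produces a Grothendieck weak
$\omega$-groupoid. Brunerie \cite[Appendix A]{Bru16} and Benjamin \cite{Ben24}
instead interpret a syntax of coherence operations by repeated path induction.
These constructions keep track of how the operations compute on reflexivity
terms, and they do not address the contractibility of $P$.

Here we prove Lumsdaine's theorem in full, directly from the identity rules, by
an induction that keeps track only of whether types have terms. The arguments
are compared in Remark~\ref{rem:comparison}.

\subsection{Outline of the construction}

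Let $\M$ be the type theory with identity types and one base type $X$. To compose
two identifications is to find a term of $\Id_X(x_0,x_2)$ in the context
\[
x_0,x_1:X,\ \ p:\Id_X(x_0,x_1),\ \ x_2:X,\ \ q:\Id_X(x_1,x_2).
\]
Every higher coherence problem has the same form. It asks for a term of some type
over the context $\Gamma_\pi$ that lists the cells of a pasting diagram $\pi$.

Call a context \emph{full} if every type over it has a term. We show that each
$\Gamma_\pi$ is full. As this assertion covers all types, an induction proving it
has no boundary to carry along. As it asks only for existence, there is no
equation to maintain either. There are two steps.
\begin{enumerate}
\item The context $(x:X)$ is full. Indeed, types equipped with a term form a type
theory, and $X$ can be interpreted in it as $(X,x)$.
\item Fullness passes from $(x:X)$ to $\Gamma_\pi$, by a three-line induction on
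$\pi$.
\end{enumerate}
The Yoneda lemma then identifies $P$ with the operad of operations that are
natural across all types of all theories. In this form $P$ acts on every type by
definition, and we obtain the main theorem of \cite{Lum10a}.

\begin{thmstar}
The operad $P$ is contractible. For every type theory $\T$ with identity types
and every type $A$ of $\T$, the tower $(A,\Id_A,\Id_{\Id_A},\dots)$ carries a
natural $P$-action, and so is an internal weak $\omega$-category.
\end{thmstar}

Sections~\ref{sec:types} and~\ref{sec:operads} set up the type theory and the
operads, and Section~\ref{sec:operad} proves the theorem. We quote only the
standard universal property of $\M$ and the basic facts about globular operads
listed in Subsection~\ref{subsec:glob}.

\section{Type-theoretic setting}\label{sec:types}

\subsection{Theories with identity types}

As in \cite{Lum10a}, a \emph{type theory} $\T$ is a generalised algebraic theory
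with an interpretation of the identity rules, and everything is taken up to
definitional equality. By Cartmell's equivalence with contextual categories
\cite{Car86}, such a theory amounts to the following data (see also
\cite{Hof97}).

There is a small category $\C(\T)$ of \emph{contexts}, in which the empty context
is terminal. Each context has a set of \emph{types}, and each type a set of
\emph{terms}, with functorial substitution $B[f]$, $t[f]$ along maps
$f\colon\Gamma'\to\Gamma$. Each type $B$ over $\Gamma$ has an \emph{extension}
$(\Gamma,y:B)$, with a projection to $\Gamma$ and a variable $y$. Through these,
maps $\Gamma'\to(\Gamma,y:B)$ correspond to pairs $(f,b)$ with
$f\colon\Gamma'\to\Gamma$ and $\Gamma'\vdash b:B[f]$. Every context arises from
the empty one by a unique finite sequence of extensions. A sequence of extensions
of $\Gamma$ is called a \emph{telescope} over $\Gamma$. We leave weakening tacit.

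The identity rules provide a type $\Id_B(t,u)$ and a term $r(t):\Id_B(t,t)$ for
all $\Gamma\vdash t,u:B$. To state elimination, consider contexts
\begin{equation}\label{eq:xi}
\begin{aligned}
\Xi&=\bigl(\Gamma,\ y,y':B,\ p:\Id_B(y,y'),\ \Delta(y,y',p)\bigr),\\
\Xi_0&=\bigl(\Gamma,\ z:B,\ \Delta(z,z,r(z))\bigr),
\end{aligned}
\end{equation}
where $\Delta$ is a telescope. Let $i\colon\Xi_0\to\Xi$ substitute $z,z,r(z)$ for
$y,y',p$. The elimination and computation rules are
\[
\frac{\Xi\vdash C\type\qquad \Xi_0\vdash d:C[i]}{\Xi\vdash J(d):C}
\qquad\text{and}\qquad J(d)[i]=d .
\]
The operations $\Id$, $r$ and $J$ commute with substitution in $\Gamma$. These
are the rules of \cite{Lum10a}, including the parameter $\Delta$. No other type
formers are assumed.

\subsection{Translations and towers}

A \emph{translation} is a map of type theories preserving all this structure. We
write $\M$ for the theory freely generated by a closed type $X$, called
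$\mathit{ML}^{\Id}[X]$ in \cite{Lum10a}. Freeness means the following (see
\cite{Car86,Hof97} for the syntactic construction of free theories).
\begin{equation}\label{eq:free}
\parbox{0.8\textwidth}{For each closed type $A$ of a type theory $\T$, there is
exactly one translation $F_A\colon\M\to\T$ with $F_A(X)=A$.}
\end{equation}
Dependent types reduce to closed ones by slicing. The contexts of the
\emph{slice} $\T/\Gamma$ are the telescopes over $\Gamma$, its maps are the maps
over $\Gamma$, and its types and terms are inherited from $\T$. Its closed types
are thus the types over $\Gamma$.

For a type $B$ over a context $Y$, the \emph{tower} $\Tm(Y,B)$ is the following
globular set. An $n$-cell is a list $(a_0,b_0;\dots;a_{n-1},b_{n-1};c)$ of terms
in context $Y$. The first group has type $B$, and each later group has the
identity type of the pair before it. The source and target are the cells ending
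in $a_{n-1}$ and $b_{n-1}$. We name a cell by its last term. Two parallel cells
are then terms $a,b$ of one type, and the cells from $a$ to $b$ are the terms of
$\Id(a,b)$.

For a closed type $A$, the contexts
\[
A_n=\bigl(x_0,y_0:A,\ \ x_1,y_1:\Id(x_0,y_0),\ \dots,\ z:\Id(x_{n-1},y_{n-1})\bigr)
\]
form a globular object $A_\bullet$ of $\C(\T)$, and
$\C(\T)(Y,A_\bullet)=\Tm(Y,A)$.

\subsection{Pointed types}

The next construction is a simple relative of gluing \cite{Shu15,KHS19}. It is
the only place where we use the computation rule.

\begin{prop}\label{prop:pointed}
For each context $\Theta$ of a type theory $\T$, there is a type theory
$\T^\Theta$ in which:
\begin{itemize}
\item a context is a context $\Gamma$ of $\T$ with a \emph{point}
$\gamma\colon\Theta\to\Gamma$, and a map $(\Gamma',\gamma')\to(\Gamma,\gamma)$ is
a map $f\colon\Gamma'\to\Gamma$ with $f\gamma'=\gamma$;
\item a type over $(\Gamma,\gamma)$ is a pair $(B,b)$ with $\Gamma\vdash B\type$
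and $\Theta\vdash b:B[\gamma]$;
\item a term of $(B,b)$ is a term $\Gamma\vdash t:B$ with $t[\gamma]=b$;
\item the extension of $(\Gamma,\gamma)$ by $(B,b)$ is $(\Gamma,y:B)$ with the
point $(\gamma,b)$.
\end{itemize}
Forgetting the points is a translation $V\colon\T^\Theta\to\T$.
\end{prop}

\begin{proof}
Put $(B,b)[f]=(B[f],b)$, and substitute in terms as in $\T$. This is well defined
because $B[f][\gamma']=B[\gamma]$ and $t[f][\gamma']=t[\gamma]$. The empty
context has one point and remains terminal. A map $(f,t)$ into $(\Gamma,y:B)$
preserves points exactly when $f\gamma'=\gamma$ and $t[\gamma']=b$, which is the
universal property of extension. Each point of $(\Gamma,y:B)$ is a unique pair
$(\gamma,b)$, so contexts decompose uniquely into extensions.

For terms $t,u$ of $(B,b)$, put
\[
\Id_{(B,b)}(t,u)=\bigl(\Id_B(t,u),\,r(b)\bigr).
\]
This is a type since $t[\gamma]=u[\gamma]=b$. We take $r$ and $J$ from $\T$, and
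must check that they respect the points. First, $r(t)[\gamma]=r(b)$. Next, form
the contexts \eqref{eq:xi} in $\T^\Theta$. Their points are
\[
\xi=(\gamma,b,b,r(b),\delta)\qquad\text{and}\qquad\xi_0=(\gamma,b,\delta),
\]
where $\delta$ lists the points of the types in $\Delta$. Hence $\xi=i\xi_0$. If
$(C,c)$ is a type over $(\Xi,\xi)$ and $d$ is a term of $(C[i],c)$, then
\[
J(d)[\xi]=J(d)[i][\xi_0]=d[\xi_0]=c ,
\]
so $J(d)$ is a term of $(C,c)$.

The required equations between terms hold because they hold in $\T$. So do those
between types, since substitution leaves the second component unchanged. By
construction, $V$ preserves all the structure.
\end{proof}

\section{Globular operads and weak \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:operads}

\subsection{Pasting diagrams and operads}\label{subsec:glob}

The material in this subsection is standard \cite[Chapters 4, 8 and 9]{Lei04}.
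Let $\GSet$ be the category of globular sets. Two cells are \emph{parallel} if
they are $0$-cells or have the same source and target. For $0$-cells $a,b$ of
$G$, the higher cells with $0$-source $a$ and $0$-target $b$ form a globular set
$G(a,b)$, with dimensions lowered by one.

Let $T$ be the free strict $\omega$-category monad on $\GSet$. The cells of $T1$
are called \emph{pasting diagrams}. There is one of dimension $0$, which we write
as the empty list. One of dimension $n+1$ is a list $\pi=(\pi_1,\dots,\pi_k)$,
$k\ge0$, of pasting diagrams of dimension $n$. Its source and target coincide and
are written $\partial\pi$. The \emph{shape} $\hat\pi$ is the globular set with
$0$-cells $0,\dots,k$, with $\hat\pi(j-1,j)=\hat\pi_j$, and with no other cells.
The monad $T$ is cartesian, and naturally in $G$ we have
\[
(TG)_n=\coprod_{\pi\in(T1)_n}\GSet(\hat\pi,G).
\]
We call a map $g\colon\hat\pi\to G$ a \emph{labelling} of $\pi$. Its source $sg$
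and target $tg$ in $TG$ are labellings of $\partial\pi$.

A \emph{collection} is a globular set $Q$ over $T1$, and $Q(\pi)$ denotes its
fibre over $\pi$. Put $Q\cdot G=Q\times_{T1}TG$. A cell of $Q\cdot G$ is a pair
$(q,g)$, where $q\in Q(\pi)$ and $g$ is a labelling of $\pi$ in $G$. Collections
form a monoidal category, with product $\otimes$ and unit $I$, and this category
acts on $\GSet$: there are coherent natural isomorphisms
\[
(Q\otimes Q')\cdot G\cong Q\cdot(Q'\cdot G),\qquad I\cdot G\cong G .
\]
An \emph{operad} is a monoid $Q$ in collections. A \emph{$Q$-algebra} is a
globular set $G$ with a unital and associative action $Q\cdot G\to G$.

An operad $Q$ is \emph{contractible} if, for each $\pi$ of positive dimension and
all parallel $\sigma,\tau\in Q(\partial\pi)$, some element of $Q(\pi)$ has source
$\sigma$ and target $\tau$. A \emph{contraction} is a choice of such elements.
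There is an initial operad with contraction, $L$, and a \emph{weak
$\omega$-category} is an $L$-algebra.

\subsection{Endomorphism operads of functors}

We need the operad of natural operations on a family of globular sets. This is an
instance of the endomorphism monoid for an action of a monoidal category
\cite{JK01}; we include the construction.

Let $U\colon\I\to\GSet$ be a functor. A \emph{natural action} of $Q$ on $U$ is a
natural transformation $Q\cdot U\to U$ whose components are actions. Write $U_n$
for the functor of $n$-cells, and $U_\pi=\GSet(\hat\pi,U-)$ for the functor of
labellings of $\pi$.

\begin{prop}\label{prop:end}
Suppose that each $U_\pi$ is represented by an object $R_\pi$, with universal
labelling $g_\pi\colon\hat\pi\to UR_\pi$. Then there is an operad $\End(U)$,
acting naturally on $U$, with the following properties.
\begin{enumerate}
\item Operad maps $Q\to\End(U)$ correspond, by restricting this action, to
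natural actions of $Q$ on $U$.
\item Let $\sigma,\tau\in\End(U)(\partial\pi)$ be parallel. Evaluation at $g_\pi$
is a bijection from the elements of $\End(U)(\pi)$ with source $\sigma$ and
target $\tau$ to the cells of $UR_\pi$ with source $\sigma(sg_\pi)$ and target
$\tau(tg_\pi)$. For $\pi$ of dimension $0$, it is a bijection from $\End(U)(\pi)$
to the $0$-cells of $UR_\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Define a collection $E$ by induction on dimension. In dimension $0$, an element
of $E(\pi)$ is a natural transformation $\rho\colon U_\pi\to U_0$. In dimension
$n>0$, it is a triple $(\sigma,\tau,\rho)$, with source $\sigma$ and target
$\tau$, where $\sigma,\tau\in E(\partial\pi)$ are parallel and
$\rho\colon U_\pi\to U_n$ is a natural transformation satisfying
\[
s\rho(g)=\sigma(sg),\qquad t\rho(g)=\tau(tg).
\]
Here an element of $E$ is applied to a labelling through its last component. By
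the Yoneda lemma, $\rho$ amounts to the cell $\rho(g_\pi)$, and the two equations
hold for all $g$ as soon as they hold for $g_\pi$. So $E(\pi)$ is a set, and (2)
holds.

Application defines a natural map $\ev\colon E\cdot U\to U$. Any natural map
$c\colon Q\cdot U\to U$ equals $\ev\circ(\bar c\cdot U)$ for a unique map of
collections $\bar c\colon Q\to E$, given recursively by
$\bar c(q)=(\bar c(sq),\bar c(tq),c(q,-))$. Under this bijection, let the unit
and multiplication of $E$ correspond to
\[
I\cdot U\cong U\qquad\text{and}\qquad
(E\otimes E)\cdot U\cong E\cdot(E\cdot U)
\xrightarrow{E\cdot\ev}E\cdot U\xrightarrow{\ev}U .
\]
Both sides of the associative law correspond to threefold evaluation, and both
sides of each unit law correspond to $\ev$. So $\End(U):=E$ is an operad, and
$\ev$ is an action. Finally, if $Q$ is an operad, the equations saying that
$\bar c$ preserves unit and multiplication correspond to the two action laws for
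$c$. This is (1).
\end{proof}

If $K\colon\K\to\I$ is a functor and $UK$ also satisfies the hypothesis, then
$\End(U)$ acts naturally on $UK$. By (1), we get a \emph{restriction} map of
operads $\End(U)\to\End(UK)$.

For a globular object $A_\bullet$ in a category $\C$, take
$U=\C(-,A_\bullet)\colon\C^{\op}\to\GSet$. The hypothesis now says that the
limits $A_\pi$, the objects of $\pi$-shaped diagrams in $A_\bullet$, exist. The
resulting operad is the usual endomorphism operad $\End_\C(A_\bullet)$ of
\cite[\S3.2]{Lum10a}, which is characterised by (1). Its elements are maps
$A_\pi\to A_n$ together with compatible maps on the boundaries. A
\emph{$Q$-algebra in $\C$} is such an $A_\bullet$ with an operad map
$Q\to\End_\C(A_\bullet)$. For $Q=L$, it is called an \emph{internal weak
$\omega$-category}.

\section{The contractible operad \texorpdfstring{$P$}{P}}\label{sec:operad}

\subsection{Construction of \texorpdfstring{$P$}{P}}

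For a type $B$ and a pasting diagram $\pi=(\pi_1,\dots,\pi_k)$, define
recursively the telescope
\[
D_\pi(B)=\Bigl(x_0:B,\quad x_1:B,\ D_{\pi_1}\bigl(\Id_B(x_0,x_1)\bigr),\quad\dots,
\quad x_k:B,\ D_{\pi_k}\bigl(\Id_B(x_{k-1},x_k)\bigr)\Bigr).
\]
For $k=0$ this is just $(x_0:B)$. It has one variable for each cell of $\hat\pi$,
in the order used by Finster and Mimram \cite{FM17}. The construction commutes
with substitutions and translations. We put $\Gamma_\pi=D_\pi(X)$, a context of
$\M$.

\begin{lem}\label{lem:label}
Let $B$ be a type over $Y$. Listing the labels of the cells gives a bijection
from labellings $\hat\pi\to\Tm(Y,B)$ to lists of terms in context $Y$ that
instantiate $D_\pi(B)$.
\end{lem}

\begin{proof}
A labelling consists of terms $a_0,\dots,a_k:B$ and, for each $j$, a labelling of
$\pi_j$ in $\Tm(Y,B)(a_{j-1},a_j)=\Tm(Y,\Id_B(a_{j-1},a_j))$. Apply induction to
each $\pi_j$.
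\end{proof}

For a closed type $A$, the lemma identifies labellings of $\pi$ in
$\C(\T)(Y,A_\bullet)$ with maps $Y\to D_\pi(A)$, naturally in $Y$. Hence
$\End_{\C(\T)}(A_\bullet)$ exists. For the generic type $X$, the universal
labelling $g_\pi\colon\hat\pi\to\Tm(\Gamma_\pi,X)$ labels each cell by its own
variable.

\begin{defi}[Lumsdaine]
The \emph{operad of definable composition laws} is
$P=\End_{\C(\M)}(X_\bullet)$.
\end{defi}

Now consider all towers at once. Let $\I$ be the category of triples $(\T,A,Y)$,
where $\T$ is a type theory, $A$ a closed type and $Y$ a context. A morphism to
$(\T',A',Y')$ consists of a translation $F\colon\T\to\T'$ with $FA=A'$ and a
context map $f\colon Y'\to FY$. Define $U\colon\I\to\GSet$ by
\[
U(\T,A,Y)=\Tm(Y,A),\qquad U(F,f)(t)=(Ft)[f].
\]
Fixing $\T$ and $A$ gives a functor $K_A\colon\C(\T)^{\op}\to\I$, with
$UK_A=\C(\T)(-,A_\bullet)$.

\begin{prop}\label{prop:natural}
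The operad $\End(U)$ exists, and restriction along $K_X$ is an isomorphism
$\End(U)\cong P$.
\end{prop}

\begin{proof}
By \eqref{eq:free}, a morphism $(\M,X,\Gamma_\pi)\to(\T,A,Y)$ is just a map
$f\colon Y\to F_A\Gamma_\pi=D_\pi(A)$. It sends $g_\pi$ to the labelling by the
components of $f$. By Lemma~\ref{lem:label}, then, $(\M,X,\Gamma_\pi)$ represents
$U_\pi$, again with universal labelling $g_\pi$. So
Proposition~\ref{prop:end}(2) describes the elements of $\End(U)$ and of $P$ by
the same cells of $\Tm(\Gamma_\pi,X)$. Restriction does not change the value at
$g_\pi$, and is therefore bijective, by induction on dimension.
\end{proof}

\subsection{The context \texorpdfstring{$(x:X)$}{(x:X)} is full}

Recall that a context is \emph{full} if every type over it has a term.

\begin{lem}\label{lem:base}
The context $\Theta=(x:X)$ of $\M$ is full.
\end{lem}

\begin{proof}
The pair $(X,x)$ is a closed type of $\M^\Theta$. By \eqref{eq:free}, there is a
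translation $S\colon\M\to\M^\Theta$ with $SX=(X,x)$. Since $VS$ fixes $X$, it is
the identity. Since $S$ preserves extension, $S\Theta$ is $\Theta$ with the point
$x\mapsto x$, which is the identity map. Thus $S$ sends each type $C$ over
$\Theta$ to a pair $(C,c)$ with $\Theta\vdash c:C$.
\end{proof}

\subsection{Contractibility of \texorpdfstring{$P$}{P}}

In the notation of \eqref{eq:xi}, the elimination rule shows that
\begin{equation}\label{eq:J}
\text{if $\Xi_0$ is full, then $\Xi$ is full.}
\end{equation}
Indeed, for any type $C$ over $\Xi$, the type $C[i]$ has a term $d$, and then
$J(d):C$.

\begin{lem}\label{lem:step}
In any type theory, let $B$ be a type and $\Delta$ a telescope, both over
$\Gamma$. If $(\Gamma,\,x:B,\,\Delta)$ is full, then so is
$(\Gamma,\,D_\pi(B),\,\Delta)$ for every $\pi$.
\end{lem}

\begin{proof}
We use induction on the number of cells of $\hat\pi$, for all $\Gamma$, $B$ and
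$\Delta$ at once. Let $\pi=(\pi_1,\dots,\pi_k)$. For $k=0$ there is nothing to
prove. Otherwise put $\pi'=(\pi_2,\dots,\pi_k)$, and write
$D_{\pi'}(B)=(x_1:B,\ E(x_1))$. The following contexts are full, each because the
one before it is:
\begin{align*}
&\Gamma,\ x_1:B,\ E(x_1),\ \Delta
  &&\text{by hypothesis and induction for $\pi'$,}\\
&\Gamma,\ x_0,x_1:B,\ p:\Id_B(x_0,x_1),\ E(x_1),\ \Delta
  &&\text{by \eqref{eq:J},}\\
&\Gamma,\ x_0,x_1:B,\ D_{\pi_1}(\Id_B(x_0,x_1)),\ E(x_1),\ \Delta
  &&\text{by induction for $\pi_1$.}
\end{align*}
The last step uses the type $\Id_B(x_0,x_1)$ and the telescope
$(E(x_1),\Delta)$, both over $(\Gamma,\,x_0,x_1:B)$. The last context is
$(\Gamma,\,D_\pi(B),\,\Delta)$.
\end{proof}

\begin{thm}\label{thm:contractible}
Every context $\Gamma_\pi$ is full, and the operad $P$ is contractible.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:base} and Lemma~\ref{lem:step}, with
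$B=X$ and with $\Gamma$ and $\Delta$ empty.

Let $\sigma,\tau\in P(\partial\pi)$ be parallel, and put $G=\Tm(\Gamma_\pi,X)$.
The cells $(\sigma,sg_\pi)$ and $(\tau,tg_\pi)$ of $P\cdot G$ are parallel. Hence
so are their images $a=\sigma(sg_\pi)$ and $b=\tau(tg_\pi)$ in $G$. Thus $a$ and
$b$ are terms of one type over $\Gamma_\pi$, and $\Id(a,b)$ has a term by
fullness. By Proposition~\ref{prop:end}(2), this term gives an element of
$P(\pi)$ with source $\sigma$ and target $\tau$.
\end{proof}

The two lemmas construct definite terms, so they equip $P$ with a definite
contraction, and hence with an operad map $L\to P$.

\subsection{Types as weak \texorpdfstring{$\omega$}{omega}-categories}

\begin{thm}\label{thm:main}
Let $A$ be a type over a context $\Gamma$ in a type theory $\T$. Then $A_\bullet$
is a $P$-algebra in $\C(\T/\Gamma)$, and hence an internal weak
$\omega$-category.
\end{thm}

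\begin{proof}
Regard $A$ as a closed type of $\T/\Gamma$. Theorem~\ref{thm:contractible},
Proposition~\ref{prop:natural} and restriction along $K_A$ give operad maps
\[
L\longrightarrow P\cong\End(U)\longrightarrow\End(UK_A)
=\End_{\C(\T/\Gamma)}(A_\bullet).\qedhere
\]
\end{proof}

This is the action of \cite{Lum10a}. By naturality, a composition law acts by
translating its terms along $F_A$ and substituting the given labels for the
variables.

\begin{cor}\label{cor:terms}
For each telescope $\Delta$ over $\Gamma$, the terms of
$A,\Id_A,\Id_{\Id_A},\dots$ in context $(\Gamma,\Delta)$ form a $P$-algebra, and
so a weak $\omega$-category.
\end{cor}

\begin{proof}
This globular set is $U(\T/\Gamma,A,\Delta)$, on which $\End(U)$ acts.
\end{proof}

\begin{rem}[Naturality]
Since the action on $U$ is natural, every morphism of $\I$ induces a strict map
of $P$-algebras. Translations $\T\to\T'$ and context maps $\Gamma'\to\Gamma$
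induce translations between slices. So the algebras of Corollary~\ref{cor:terms}
are strictly functorial in $\T$, $\Gamma$ and $\Delta$, as anticipated in
\cite[\S4.4]{Lum10a}.
\end{rem}

\begin{rem}[Comparison with earlier proofs]\label{rem:comparison}
The plan of reducing a pasting context to $(x:X)$ by $\Id$-elimination is
Lumsdaine's, and a form of it underlies all the proofs mentioned in the
Introduction. The differences are as follows.
\begin{enumerate}
\item The induction on pasting diagrams in \cite[\S4.3]{Lum10a} fills a given
boundary. It forms a quotient diagram, reorders the context using exchange,
compares the iterated boundaries of the two diagrams, and transports all the
boundary terms. In Lemma~\ref{lem:step}, quantifying over all types removes the
boundary, and the order of the variables lets the elimination rule apply as it
stands.

\item Lemma~\ref{lem:base} is the existence half of Lumsdaine's lemma that
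$(x:X)$ is initial \cite[\S4.2]{Lum10a}. That lemma is proved there by a
recursion on derivations, whose output must not depend on the derivation. Here
the only appeal to syntax is \eqref{eq:free}, which is needed in any case to make
$P$ act.

\item In \cite{Lum10a} the action comes from showing that translations preserve
certain limits, and that endomorphism operads are functorial for such functors.
Proposition~\ref{prop:natural} replaces both steps, and gives naturality as well.

\item Van den Berg and Garner \cite{BG11} and Bourke \cite{Bou16} show that the
reflexivity map $A\to A_\pi$ has the left lifting property against dependent
projections. This uses the stability of such maps under pullback along dependent
projections \cite{GG08}, and a separate treatment of the operations that preserve
reflexivity. We need no lifting property, pullback lemma or restricted class of
operations. Their argument has a different advantage: it also applies to
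examples such as topological spaces, where lifts need not be chosen compatibly
with substitution.

\item Passing to objects under $A$ is already central in \cite{BG11,Bou16}.
Proposition~\ref{prop:pointed} applies that idea to a whole type theory. As far
as we recall, co-slices of type theories also appear in Lumsdaine's thesis
\cite{Lum10b}, and we claim no priority for the construction or for its use in
Lemma~\ref{lem:base}. What we offer as new is the organisation of the proof
around full contexts and natural operations.
\end{enumerate}
\end{rem}

\end{document}
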